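\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{subsection}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PO}{\operatorname{PO}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
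\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Equivariant Chow ring of wonderful symmetric varieties]
{Equivariant Chow ring of wonderful symmetric varieties:
arbitrary rank and optimal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the wonderful compactification of an adjoint symmetric
space $G/K$. When $G/K$ has minimal rank, Brion and Joshua recovered
the rational equivariant Chow ring of $X$ from one toric subvariety.
We remove the hypothesis on the rank by using several toric
subvarieties, and we find which denominators are needed: the
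description holds at a prime $p$, other than the characteristic, if
and only if every elementary abelian $p$-subgroup of $K$ lies in a
torus of $G$. We also express the odd torsion of the ring, and all of
its torsion for group compactifications, in terms of Chow rings of
classifying spaces.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This article is concerned with the integral equivariant Chow ring
$A^*_G(X)$, where $G$ is an adjoint semi-simple group, $K$ is the
fixed point subgroup of an involution $\theta$, and $X$ is the
wonderful compactification of $G/K$.

\smallskip

Each $\theta$-stable maximal torus $T$ yields a toric variety
$Y_T \subseteq X$, the closure of $TK/K$. Brion and Joshua proved in
\cite[Thm.~2.2.1]{BJ08} that the restriction map
$A^*_G(X) \to A^*_T(Y_T)^{W_K}$ becomes bijective after tensoring with
$\bbQ$, provided that $G/K$ has minimal rank, i.e.,
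$\rk(G/K) = \rk(G) - \rk(K)$. This hypothesis leaves out most
symmetric spaces, including that of nonsingular quadrics.

\smallskip

Here the rank is arbitrary and the coefficients are integers. We
consider the restriction map
$$
r : A^*_G(X) \to R(X) \subseteq \prod_T A^*_T(Y_T)^{N_K(T)},
$$
where $T$ runs over the $K$-conjugacy classes of $\theta$-stable
maximal tori, and the subring $R(X)$ is defined by one matching
condition for each pair of tori related by a Cayley transform. In
minimal rank there is a single factor and no condition, so that $r$ is
the map of Brion and Joshua.

\smallskip

Our main result is Theorem \ref{thm:main}. It asserts that the kernel
and cokernel of $r$ are killed by an integer $t(G,K)$, which divides
the torsion indices of both $G$ and $K$. Moreover, for any prime $p$
other than the characteristic, \emph{$r$ is an isomorphism over
$\bbZ_{(p)}$ if and only if $A^*_G(X)$ has no $p$-torsion, and this
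holds if and only if every elementary abelian $p$-subgroup of $K$ lies
in a torus of $G$.} The excluded primes are listed in Examples
\ref{ex:list}. For instance, $r$ is an isomorphism over $\bbZ$ for
complete quadrics in an odd number of variables. For
$\PGL(2n)/\PSp(2n)$ and for the space of type $E_8/D_8$, the only
denominator is $2$.

\smallskip

At the excluded primes, tori do not detect all classes. To account for
the missing ones, Theorem \ref{thm:tors} expresses the ring
$A^*_G(X)[1/2]$ in terms of the Chow rings of the classifying spaces
of certain subgroups of $K$. For group compactifications, it gives
$A^*_G(X)$ itself. In general, however, integral classes need not be
determined by their restrictions to the $G$-orbits (Examples
\ref{ex:two}). Two questions are not settled here: the structure of
the $2$-primary torsion, when there is some and $G/K$ is not a group,
and whether a listed prime must be inverted when it equals the
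characteristic.

\smallskip

The theorem of Brion and Joshua was preceded by the group case, due to
Littelmann and Procesi \cite{LP90} and Brion \cite{Br98}. Still in
minimal rank, it has counterparts in rational cobordism \cite{KK} and
in $K$-theory \cite{BC,Um}. In arbitrary rank, the rational
equivariant cohomology was described in terms of $G$-orbits by Bifet,
De Concini and Procesi \cite{BDP90}; see also \cite{LP90}. Strickland
made that description explicit for groups and in minimal rank
\cite{Str06,Str12}. Theorem \ref{thm:tors} adapts their method so as
to retain the torsion. Another rational description, by congruences
at the fixed points, holds for nonsingular projective spherical
varieties \cite[Sec.~7.3]{Br97}; see \cite{BC,Ju} for its analogues in
other theories.

\smallskip

The passage from $G$ to a maximal torus is classical once
Grothendieck's torsion index $t(G)$ is inverted, see
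\cite{Gr58,To05,HS08}. We use the same push-pull argument, but with a
class that is only defined over $X$; this is what lowers the
denominators. The link between torsion and non-toral subgroups goes
back to Borel, Steinberg and Quillen \cite{Bo61,St75,Qu71}.

\smallskip

Section 1 introduces the varieties $Y_T$ and the integer $t(G,K)$, and
contains the group theory that we need. Section 2 proves the results
above. In Section 3 we compute the images under $r$ of the Chern
classes of $X$, which extends the formulae of \cite[Sec.~3]{BJ08} to
arbitrary rank.

\smallskip

The ground field $k$ is algebraically closed, and $\chr k \neq 2$.
Points are closed points, and $\cX(S)$ denotes the character group of
a group $S$.

\section{Preliminaries}

\subsection{The wonderful compactification}
\label{subsec:wc}

Let $G$, $\theta$ and $K$ be as in the introduction. A $\theta$-stable
torus $S$ is the product of two subtori $S^+$ and $S^-$, on which
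$\theta$ acts by the identity and by inversion; it is \emph{split} if
$S = S^-$. Every connected $\theta$-stable subgroup has a
$\theta$-stable maximal torus, contained in a $\theta$-stable Borel
subgroup \cite[Thm.~7.5]{St68}.

Fix a maximal split torus $A$ and a parabolic subgroup $P$, opposite
to $\theta(P)$, with $P \cap \theta(P) = C_G(A)$. We use the following
facts, for which see \cite{Ri82} and \cite[Sec.~1.2, 1.3]{BJ08}. The
group $K^0$ is reductive, $K = K^0 (A \cap K)$, and $A \cap K$ is the
$2$-torsion subgroup of $A$. The simple restricted roots
$\gamma_1,\ldots,\gamma_\ell$, normalized as
$\alpha - \theta(\alpha)$, form a basis of $2\cX(A)$. Define
cocharacters $\lambda_i$ of $A$ by
$\langle \gamma_j, \lambda_i \rangle = 2 \delta_{ij}$. Then every
cocharacter of a split torus is $K$-conjugate to
$\sum m_i \lambda_i$ for some $m \in \bbN^\ell$. We put
$\supp(m) := \{ i \mid m_i \neq 0 \}$.

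For $I \subseteq \{1,\ldots,\ell\}$, let $A_I$ be the subtorus
generated by the $\lambda_i$, $i \in I$. Put
$$
L_I := C_G(A_I), \qquad K_I := L_I \cap K,
$$
and let $U_I$ be the unipotent radical of the parabolic subgroup
$L_I \theta(P)$. The wonderful compactification $X$, with base point
$o \in G/K$, has the following properties \cite{DP83,DS99}.

\smallskip

\noindent
(W1) $X$ is nonsingular and projective. Its boundary consists of
nonsingular divisors $X_1,\ldots,X_\ell$ with normal crossings. Each
$X_I := \bigcap_{i \in I} X_i$ is the closure of a $G$-orbit $O_I$,
and there are no other orbits.

\smallskip

\noindent
(W2) There is an $A$-stable subvariety $Y_0 \cong \bbA^\ell$, with
weights $\gamma_1,\ldots,\gamma_\ell$ and with $o = (1,\ldots,1)$,
such that the action identifies $P_u \times Y_0$ with an open subset
$X_0$ of $X$. The $i$-th coordinate is an equation of $X_i$ in $X_0$.

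\smallskip

In particular, all orbit maps of $G$ are separable. Let
$\Sigma_I \cong \bbA^I$ be the subset of $Y_0$ where the coordinates
outside $I$ equal $1$, and let $z_I$ be its origin. Then $\Sigma_I$ is
the closure of $A_I \cdot o$ in $X_0$, so it is fixed pointwise by
$K_I$. It is a transversal slice to $O_I$ at $z_I$. If
$\lambda = \sum m_i \lambda_i$ with $\supp(m) = I$, then
$\lim_{s \to 0} \lambda(s) \cdot o = z_I$ and $C_G(\lambda) = L_I$.

\smallskip

\noindent
(W3) The isotropy group of $z_I$ is $H_I := U_I \rtimes K_I A_I$.

\smallskip

The second factor in (W3) is usually given as the group of those
$g \in L_I$ such that $g^{-1}\theta(g)$ is central in $L_I$. To
compare both forms, note that $-\theta$ permutes the basis of
$\cX(Z(L_I))$ given by the simple roots outside $L_I$. So the elements
of $Z(L_I)$ inverted by $\theta$ form a torus, which must be $A_I$.
Thus $g^{-1}\theta(g) = a^{-2}$ with $a \in A_I$, and then
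$g a^{-1} \in K_I$.

Choose a maximal torus $T_I$ of $K_I$. Then $S_I := T_I A_I$ is a
$\theta$-stable maximal torus of $H_I$.

\subsection{The toric varieties associated with stable tori}

For any $\theta$-stable torus $S$, let $Y_S$ be the closure in $X$ of
$S \cdot o = S^- \cdot o$. It is fixed pointwise by $C_K(S)$.

\begin{lemma}\label{lem:toric}
Let $T$ be a $\theta$-stable maximal torus.

\noindent
{\rm (i)} Let $y \in Y_T$. After translating $y$ by $T$ and
conjugating $(T,y)$ by $K$, we have $y = z_I$ and
$A_I \subseteq T \subseteq L_I$ for some $I$, and the identity
component of the isotropy group of $y$ in $T$ is
$T^+ A_I \subseteq S_I$.

\noindent
{\rm (ii)} $Y_T$ is nonsingular. At any $T$-fixed point $y \in Y_T$,
the weights of $T_y Y_T$ are linearly independent, and those of
$T_y X/T_y Y_T$ are roots. At most two weights of $T_y X$, counted
with multiplicity, are proportional to a given root.

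\noindent
{\rm (iii)} Every pair formed by a maximal torus of $G$ and one of its
fixed points in $X$ is $G$-conjugate to a pair $(T',y)$ with $T'$
stable under $\theta$ and $y \in Y_{T'}$. In particular, $X^T$ is
finite.
\end{lemma}

\begin{proof}
(i) Every $T$-orbit in $Y_T$ contains the limit of $o$ under some
cocharacter $\lambda$ of $T^-$. Conjugating by $K$, we get
$\lambda = \sum m_i \lambda_i$; let $I = \supp(m)$. Then
$T \subseteq L_I$, so $T$ contains the central torus $A_I$. By (W3),
$T \cap H_I = (T \cap K) A_I$. A further conjugation by $K_I$ moves
$T^+$ into $T_I$.

(ii) Take a fixed point $y$ in the form (i). Then $T = T^+ A_I$, so
that $T^- = A_I$ and $Y_T \cap X_0 = \Sigma_I$. Hence the singular
locus of $Y_T$ contains no fixed point, and is empty by Borel's fixed
point theorem. The weights of $T_y Y_T$ restrict on $A_I$ to the
linearly independent characters $\gamma_i$, $i \in I$. The normal
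space is $T_y O_I = \fg/\operatorname{Lie}(H_I)$, and its weights are
distinct roots. If two opposite roots $\pm\alpha$ both occur, then
neither is a root of $U_I$. So $\alpha$ is trivial on $A_I$, and is
proportional to no weight of $T_y Y_T$. This gives the last assertion.

(iii) The point is conjugate to some $z_I$, and then the torus is
conjugate to $S_I$ under $H_I$. By (ii), no tangent weight is zero, so
the fixed points are isolated.
\end{proof}

We call a pair $(T,T')$ of $\theta$-stable maximal tori a
\emph{Cayley pair} if $T^+ \subset T'^+$ and $T'^- \subset T^-$, both
with codimension one. Then $(T \cap T')^0 = T^+ T'^-$ and
$Y_{T'} \subset Y_T$. The following property of Cayley transforms is
well known.

\begin{lemma}\label{lem:chain}
Let $S$ be a $\theta$-stable torus. Any two $\theta$-stable maximal
tori containing $S$ are joined by a chain of such tori, in which
consecutive members are conjugate under $C_K(S)$ or form a Cayley pair
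in some order.
\end{lemma}

\begin{proof}
Put $M := C_G(S)$ and let $T \subseteq M$ be a $\theta$-stable maximal
torus. Suppose that some root $\alpha$ of $(M,T)$ is trivial on $T^+$,
that is, $\theta(\alpha) = -\alpha$. Let $D := (\ker \alpha)^0$. The
derived subgroup of $C_G(D)$ is $\theta$-stable of rank one, so it has
a maximal torus $T_1$ fixed pointwise by $\theta$. Then $(T, D T_1)$
is a Cayley pair of tori containing $S$.

This operation increases $\dim T^+$, so we eventually reach a torus
$T$ with no such root. Then $C_M(T^+) = T$, and hence $T^+$ is a
maximal torus of $M^\theta = C_K(S)$. All tori $T$ with these two
properties are conjugate under $C_K(S)$.
\end{proof}

\subsection{Equivariant intersection theory}

We refer to \cite{EG98a,Br97} for equivariant Chow rings, and we write
$A^*_H$ for $A^*_H(pt)$. For a torus $T$, this ring is the symmetric
algebra of $\cX(T)$ over $\bbZ$. For an elementary abelian $p$-group
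$E$ with $p \neq \chr k$, the ring $A^*_E/p$ is the symmetric algebra
of $\cX(E)$ over $\bbF_p$.

Let $Z$ be a nonsingular $T$-variety. A connected linear algebraic
group that acts on $Z$ and commutes with $T$ acts trivially on
$A^*_T(Z)$. For any subgroup scheme $D \subseteq T$, the fixed locus
$Z^D$ is nonsingular, with tangent spaces $(T_x Z)^D$; see
\cite[Prop.~A.8.10]{CGP}. Given $b \in A^*_T(Z)$, a subtorus $S$ and a
point $x \in Z^S$, we denote by
$$
b(S,x) \in A^*_S
$$
the restriction of $b$. It depends only on the component of $Z^S$
containing $x$. We abbreviate $b(T,x)$ to $b_x$.

Assume now that $Z$ is projective and $Z^T$ is finite. Put
$\bS := A^*_T$, with fraction field $F$. The closures of the plus
cells of a Bia{\l}ynicki-Birula decomposition form a basis of the
$\bS$-module $A^*_T(Z)$, and so do those of the minus cells. The map
$b \mapsto (b_x)_{x \in Z^T}$ is injective, and bijective over $F$
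\cite[Sec.~3.2]{Br97}; so we view classes as tuples. For any tuple $f$
of elements of $F$, put
$$
\int_Z f := \sum_{x \in Z^T} \frac{f_x}{e_x(Z)},
$$
where $e_x(Z)$ is the product of the weights of $T_x Z$. On
$A^*_T(Z)$ this is the push-forward to $\bS$, see \cite{EG98b}.

\begin{lemma}\label{lem:dual}
Let $\bS'$ be a ring between $\bS$ and $F$. A tuple $f$ lies in
$A^*_T(Z) \otimes_{\bS} \bS'$ if and only if $\int_Z fb \in \bS'$ for
all $b \in A^*_T(Z)$.
\end{lemma}

\begin{proof}
It suffices to show that the pairing $\int_Z bb'$ on $A^*_T(Z)$ is
unimodular. Order the fixed points by the weights, on an ample
linearized line bundle, of the cocharacter defining the cells. With a
suitable sign, $x$ is strictly the lowest fixed point in the closure
of its plus cell, and strictly the highest in the closure of its minus
cell. These two closures therefore meet only at $x$, and do so
transversally. Since any non-empty intersection of cell closures
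contains a fixed point, the matrix pairing the two bases is
unitriangular.
\end{proof}

\subsection{The torsion index of a symmetric space}

Let $B$ be a Borel subgroup of $G$, and $N := \dim G/B$. We define
$t(G,K)$ as the non-negative generator of the image of the
push-forward
$$
A^N_K(G/B) \to A^0_K = \bbZ.
$$

For a connected reductive group $H$, the same recipe gives
Grothendieck's torsion index $t(H) = t(H,H)$. Its prime divisors are
those of the order of the fundamental group of $[H,H]$, together with
$2$ if $H$ has a simple factor of type other than $A$ and $C$; $3$ if
it has a factor $F_4$, $E_6$, $E_7$ or $E_8$; and $5$ if it has a
factor $E_8$. See \cite{Bo61,De73}. If a prime $p \neq \chr k$ divides
$t(H)$, then $H$ has an elementary abelian $p$-subgroup that lies in
no torus \cite[Thm.~2.28]{St75}. As $K$ may be disconnected, we put
$$
t(K) := [K:K^0] \, t(K^0).
$$

The space $G/K$ is a product of \emph{irreducible} ones $G_j/K_j$,
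where $G_j$ is simple or consists of two simple factors exchanged by
$\theta$. We say that $p$ is a \emph{torsion prime of $G/K$} if, for
some $j$, it divides both $t(G_j)$ and $t(K_j)$.

\begin{lemma}\label{lem:index}
The integer $t(G,K)$ divides $t(G)$ and $t(K)$. Its prime divisors are
torsion primes of $G/K$.
\end{lemma}

\begin{proof}
Restricting classes from $G$ to $K$ shows that $t(G,K)$ divides
$t(G)$. We may assume that $B$ contains a Borel subgroup $B'$ of
$K^0$. Some polynomial in the characters of $B'$ defines a zero-cycle
of degree $t(K^0)$ on $K^0/B'$. The same polynomial defines a
$K$-equivariant zero-cycle of degree $t(K)$ on $K/B'$, which we push
forward to $G/B$. Thus $t(G,K)$ divides $t(K)$. Finally, exterior
products show that $t(G,K)$ divides $\prod_j t(G_j,K_j)$.
\end{proof}

\begin{proposition}\label{prop:nontoral}
If $p \neq \chr k$ is a torsion prime of $G/K$, then $K$ has an
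elementary abelian $p$-subgroup that lies in no torus of $G$.
\end{proposition}

\begin{proof}
We may assume that $G/K$ is irreducible. Since $p$ divides $t(K)$,
some elementary abelian $p$-subgroup $E \subseteq K$ lies in no torus
of $K$. Indeed, either $p$ divides $t(K^0)$, or $p = 2$ and
$A \cap K \not\subseteq K^0$. If $G$ has two simple factors,
projection to one of them shows that $E$ lies in no torus of $G$. So
let $G$ be simple.

Suppose that $p$ is odd and that $E$ lies in a torus of $G$. Then $E$
lies in every maximal torus of $C_G(E)^0$, and one of these, say $T$,
is $\theta$-stable. For $e \in E$ we have
$e^2 = e\,\theta(e) \in T^+$. Hence $E \subseteq T^+$, a
contradiction.

Let $p = 2$. If $\theta = \Int(s)$ is inner, then $s^2 = 1$ and every
torus containing $s$ lies in $K$. So the group generated by $E$ and
$s$ has the required property.

If $\theta$ is outer, then $G$ has type $A_{2n-1}$, $D_n$
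($n \geq 4$) or $E_6$, because $t(G)$ is even. We go through the
classification of involutions \cite{Sp87}.

In type $A_{2n-1}$, the group $K$ consists of the projective
similitudes of the orthogonal sum of $n$ copies of $k^2$, with the
form $x_1y_1 + x_2y_2$ or $x_1y_2 - x_2y_1$. The maps
$(x_1,x_2) \mapsto (x_1,-x_2)$ and $(x_1,x_2) \mapsto (x_2,x_1)$,
applied to all copies, are anticommuting similitudes of order $2$.
Their images generate a four-group in $K$. It lies in no torus of
$\PGL(2n)$, since tori have commutative preimages in $\GL(2n)$.

In type $D_n$, we may assume that $\theta$ is the conjugation by an
orthogonal matrix which is diagonal in an orthonormal basis. Then $K$
contains the image of the diagonal subgroup of $\SO(2n)$. This image
is elementary abelian of rank $2n-2 > \rk(G)$.

In type $E_6$, let $\theta_0$ be the diagram involution, with fixed
group $F_4$. The highest root and the roots orthogonal to it give a
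homomorphism $\psi : \SL(2) \times \SL(6) \to G$. Its kernel is
central and contains $(-1,-1)$. Its image is $C_G(s)^0$, where
$s := \psi(-1,1)$. Both $\theta_0$ and $\theta_0 \Int(s)$ fix
$\psi(\SL(2) \times \Symp(6))$, of dimension $24$, and they act by
opposite maps on the $40$-dimensional $(-1)$-eigenspace of $s$ in
$\fg$. Their fixed groups thus have dimensions $52 = 24 + 28$ and
$36 = 24 + 12$, so they represent the two classes of outer
involutions. Let $Q \subset \SL(2)$ be the quaternion group of order
$8$. The elements $\psi(q, q \oplus q \oplus q)$, $q \in Q$, generate
with $s$ an elementary abelian $2$-group fixed by both involutions. A
torus containing this group would lie in $C_G(s)^0$. Its image in
$\PGL(2)$ would then contain $Q/\{\pm 1\}$, which is impossible.
\end{proof}

\begin{examples}\label{ex:list}
The torsion primes of the irreducible symmetric spaces of positive
dimension are read off from the classification:
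$$
\begin{array}{l|l}
G/K & \text{torsion primes} \\ \hline
(\bG \times \bG)/\bG & \text{the divisors of } t(\bG) \\
\PGL(n)/\PO(n), \ n \text{ odd} & \text{none} \\
\PGL(a+b)/\mathrm{P}(\GL(a) \times \GL(b)), \ a \neq b
 & \text{the divisors of } \gcd(a,b) \\
\PGL(2a)/\mathrm{P}(\GL(a) \times \GL(a)).2
 & \text{the divisors of } 2a \\
\PSO(2n)/(\GL(n)/\{\pm 1\}), \ n \text{ odd} & \text{none} \\
E_6/A_1A_5, \ E_6/F_4, \ E_7/E_6\bbG_m, \ E_8/A_1E_7 & 2, \ 3 \\
\text{all others} & 2
\end{array}
$$
Exceptional spaces are named by the types of $G$ and $K^0$. In the
third line, $K$ is connected with derived subgroup
$(\SL(a) \times \SL(b))/\mu_{\gcd(a,b)}$. In the fifth line, $K$ is
connected with derived subgroup $\SL(n)$.
\end{examples}

\section{Equivariant Chow ring}

\subsection{A criterion at the fixed points}

Let $T$ be a maximal torus of $G$ with Weyl group $W$, and put
$\bS := A^*_T$. The next result recognizes the $W$-invariant integral
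classes among all tuples. As in \cite[Sec.~3.3]{Br97}, we localize at
the primes of height one of $\bS$; here they include the prime
numbers.

\begin{proposition}\label{prop:crit}
Let $f = (f_x)_{x \in X^T}$ be a $W$-invariant tuple of elements of
$\bS$ such that:

\noindent
{\rm (a)} For any subtorus $S \subseteq T$, the image of $f_x$ in
$A^*_S$ depends only on the component of $X^S$ containing $x$.

\noindent
{\rm (b)} Every $x \in X^T$ lies on a nonsingular closed $T$-stable
subvariety $Y$ such that the weights of $T_x X/T_x Y$ are roots and
$f \vert_{Y^T} \in A^*_T(Y)$.

\noindent
Then $f \in A^*_T(X)$.
\end{proposition}

\begin{proof}
Let $b \in A^*_T(X)$. By Lemma \ref{lem:dual}, and since $\bS$ is
factorial, it suffices to show that $\int_X fb$ lies in the local ring
$\bS_{(\pi)}$ for every prime element $\pi$ dividing a tangent weight.
Such a $\pi$ is a prime number or a primitive character. Let $D$ be,
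accordingly, the $\pi$-torsion subgroup scheme of $T$ or the subtorus
$\ker \pi$. In both cases, a character is divisible by $\pi$ exactly
when it is trivial on $D$.

Let $C$ be a component of $X^D$, and let $\nu \in A^*_T(C)$ be the top
Chern class of its normal bundle. The fixed points in $C$ contribute
$\int_C f b \nu^{-1}$ to $\int_X fb$. All the $\nu_x$ are units of
$\bS_{(\pi)}$, so the relation $\prod_{x \in C^T} (\nu - \nu_x) = 0$
shows that $\nu$ is invertible in
$A^*_T(C) \otimes_{\bS} \bS_{(\pi)}$. It is therefore enough to prove
\begin{equation}\label{eqn:local}
f \vert_{C^T} \in A^*_T(C) \otimes_{\bS} \bS_{(\pi)}.
\end{equation}
Choose a point $x \in C^T$.

Suppose first that $\pi$ divides no root, and take $Y$ as in (b). Then
$(T_x X)^D = (T_x Y)^D$, so the component of $Y^D$ through $x$ has the
same dimension as $C$. Thus $C \subseteq Y$, and (\ref{eqn:local})
follows from (b).

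Since $G$ is adjoint, every root is primitive in $\cX(T)$. So in the
remaining case $\pi$ is a root $\alpha$, and
$\bS_{\bbQ} \subseteq \bS_{(\pi)}$. The reflection $s = s_\alpha$ has
a representative in the connected group $C_G(D)$, which preserves $C$.
By Lemma \ref{lem:toric}, $d := \dim C \leq 2$, and each $e_y(C)$ is a
non-zero integer times $\alpha^d$. Put
$$
g_y := f_y - \tfrac{1}{2}(f_x + s(f_x)) \qquad (y \in C^T).
$$
The tuple $g$ is $s$-invariant, and by (a) its entries lie in
$\alpha \bS_{\bbQ}$. For any $c \in A^*_T(C)$, we have
$$
\int_C g c = \int_C g \, (c - c_x) + c_x \int_C g .
$$
The first term lies in $\bS_{\bbQ}$, because $\alpha^2$ divides every
$g_y (c_y - c_x)$. Also, $\alpha \int_C g$ is a polynomial on which
$s$ acts by $-1$, so it is divisible by $\alpha$. Hence
$\int_C gc \in \bS_{\bbQ}$. By Lemma \ref{lem:dual} we get
$g \in A^*_T(C)_{\bbQ}$, which gives (\ref{eqn:local}).
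\end{proof}

\subsection{Matching families}

A \emph{matching family} consists of classes $a_T \in A^*_T(Y_T)$, one
for each $\theta$-stable maximal torus $T$, such that:

\smallskip

\noindent
(M1) $a_{gTg^{-1}} = g \cdot a_T$ for all $g \in K$.

\smallskip

\noindent
(M2) For each Cayley pair $(T,T')$, the classes $a_T$ and $a_{T'}$
have the same image in $A^*_D(Y_{T'})$, where $D := (T \cap T')^0$.

\smallskip

These families form a torsion-free graded ring $R(X)$, and restriction
defines a homomorphism
$$
r : A^*_G(X) \to R(X).
$$
By (M1), $R(X)$ is a subring of $\prod A^*_T(Y_T)^{N_K(T)}$, where $T$
runs over representatives of the finitely many $K$-conjugacy classes.

\begin{examples}\label{ex:R}
1) In minimal rank, all $\theta$-stable maximal tori are $K$-conjugate
\cite[Sec.~1.4]{BJ08}. So there is no Cayley pair, and
$R(X) = A^*_T(Y_T)^{W_K}$, where $W_K$ is the Weyl group of $K$.

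\smallskip

\noindent
2) For $\PGL(2)/\PO(2)$, we have $X = \bbP^2$. There are two classes
of tori: $T = A$ with root $\alpha$, for which $Y_T$ is a line, and
$T' = K^0$ with root $\beta$, for which $Y_{T'}$ is a point. The ring
$R(X)$ consists of the pairs in $\bbZ[\alpha] \times \bbZ[\beta^2]$
with equal constant terms.
\end{examples}

\begin{proposition}\label{prop:match}
Let $T_0$ be any maximal torus of $G$, with Weyl group $W$. Then $r$
is the composite of the canonical map $A^*_G(X) \to A^*_{T_0}(X)^W$
and of a ring isomorphism $A^*_{T_0}(X)^W \cong R(X)$ over $\bbZ$.
\end{proposition}

\begin{proof}
Let $b \in A^*_{T_0}(X)^W$. Conjugation yields a class
$b_T \in A^*_T(X)$ for every maximal torus $T$; by $W$-invariance, it
does not depend on the conjugating element. Two maximal tori
containing a torus $D$ are conjugate under the connected group
$C_G(D)$, so their classes agree in $A^*_D(X)$. The restrictions
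$b_T \vert_{Y_T}$ therefore form a matching family. This defines a
homomorphism $A^*_{T_0}(X)^W \to R(X)$ through which $r$ factors. It
is injective, since by Lemma \ref{lem:toric}(iii) the family
determines $b_x$ at every fixed point $x$.

To prove surjectivity, let $(a_T)$ be a matching family. We will
attach an element $f(S,x) \in A^*_S$ to every torus $S \subseteq G$
and every $x \in X^S$.

\smallskip

\emph{Step 1.} Let $S$ be $\theta$-stable, and let $y \in Y_S$ be
fixed by $S$. Then $a_T(S,y)$ is the same for all $\theta$-stable
maximal tori $T \supseteq S$. This follows from Lemma \ref{lem:chain},
(M1) and (M2), because $C_K(S)$ fixes $y$. Call this element $a(S,y)$.
In particular $a(S_I,z_I)$ is defined, and by (M1) it is invariant
under $N_{K_I}(S_I)$.

\smallskip

\emph{Step 2.} For arbitrary $(S,x)$, choose $g \in G$ such that
$g \cdot x = z_I$ and $g S g^{-1} \subseteq S_I$. Define $f(S,x)$ as
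the pull-back of $a(S_I,z_I)$ under $\Int(g) : S \to S_I$.

Any other choice has the form $hg$ with $h \in H_I$. Both $S_I$ and
$h^{-1} S_I h$ are maximal tori of the centralizer of $gSg^{-1}$ in
$H_I$. Hence $h = nc$, where $c$ lies in this centralizer and
$n \in H_I$ normalizes $S_I$. Applying the retraction
$H_I \to K_I A_I$, we see that $n$ acts on $S_I$ as an element of
$N_{K_I}(S_I)$. Thus $f(S,x)$ is well defined. By construction, $f$ is
compatible with conjugation by $G$ and with restriction to subtori.

\smallskip

\emph{Step 3.} If $T$ is a $\theta$-stable maximal torus,
$S \subseteq T$ is any subtorus and $y \in Y_T$ is fixed by $S$, then
\begin{equation}\label{eqn:agree}
f(S,y) = a_T(S,y).
\end{equation}
Indeed, both sides are unchanged when $y$ is translated by $T$, and
both are compatible with conjugation by $K$. So we may take $(T,y)$ as
in Lemma \ref{lem:toric}(i), and then enlarge $S$ to
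$T^+ A_I \subseteq S_I$. This torus is $\theta$-stable and
$z_I \in Y_S$. By Step 1, both sides equal $a(S,z_I)$.

\smallskip

\emph{Step 4.} We claim that $f(S,x)$ is constant when $x$ runs over a
component $C$ of $X^S$. Let $O$ be the $G$-orbit which meets $C$ in a
dense open subset. At any $x \in C \cap O$, the map
$\fg^S \to (T_x O)^S$ is surjective. Hence the orbits of $C_G(S)$ in
the irreducible variety $C \cap O$ are open, and there is only one. So
$f(S,x)$ is constant on $C \cap O$.

Now let $x \in C$ be arbitrary. After conjugation, $x = z_J$ and
$S \subseteq S_J$. Then $S$ acts diagonally on $\Sigma_J$. Let
$I \subseteq J$ index the coordinates on which it acts non-trivially.
The fixed locus $\Sigma_J^S$ is an affine space containing $z_J$ and
$z_I$. It lies in $C \cap Y_T$, for any $\theta$-stable maximal torus
$T \supseteq S_J$. Thus (\ref{eqn:agree}) gives
$f(S,z_J) = f(S,z_I)$. For $i \in I$, the torus $S$ acts non-trivially
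on the fiber of $\cO_X(X_i)$ at $z_J$, and hence on all fibers over
$C$. The canonical section is invariant, so it vanishes on $C$.
Therefore $C \subseteq X_I$. As $z_I \in C$, we get $O = O_I$, and the
claim follows.

\smallskip

Finally, consider the tuple $f_x := f(T_0,x)$. It is $W$-invariant by
Step 2, and satisfies condition (a) of Proposition \ref{prop:crit} by
Step 4. By Lemma \ref{lem:toric} and (\ref{eqn:agree}), it satisfies
(b) with $Y$ a $G$-translate of some $Y_T$. So it is a class in
$A^*_{T_0}(X)^W$. By (\ref{eqn:agree}) again, its image in $R(X)$
agrees with $(a_T)$ at all fixed points, and hence equals $(a_T)$.
\end{proof}

\subsection{Structure of the equivariant Chow ring}

To see that our denominators are needed, we must produce torsion
classes. The following lemma is in the spirit of Quillen's
stratification theorem \cite{Qu71}; see \cite{He} for the version of
that theorem in Chow rings. We give a direct construction.

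\begin{lemma}\label{lem:class}
Let $p \neq \chr k$, and let $E \subset G$ be an elementary abelian
$p$-group that lies in no torus. Then some homogeneous class in
$A^*_G$ restricts to zero on a maximal torus $T$, and has a non-zero
image in $A^*_E/p$.
\end{lemma}

\begin{proof}
Embed $G$ into some $\GL(V)$. Let $Z$ be the $\GL(V)$-conjugacy class
of the inclusion $\iota : E \to \GL(V)$. The centralizer of $\iota$ is
a Levi subgroup, so $Z$ is an affine bundle over a variety of partial
flags in $V$. By the flag bundle theorem, there are homogeneous
classes $v_j \in A^*_{\GL(V)}(Z)$ which form a basis of $A^*_H(Z)$
over $A^*_H$ for every closed subgroup $H \subseteq \GL(V)$.

The homomorphisms with image in $G$ form a closed subscheme
$Z' \subseteq Z$. Its tangent vectors are $1$-cocycles of $E$ with
values in $\fg$, and these are coboundaries since $p \neq \chr k$. So
all $G$-orbits in $Z'$ are open, and hence closed. In particular,
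$O := G \cdot \iota$ is a nonsingular closed subvariety of $Z$. Write
$$
[O]_G = \sum_j c_j v_j \qquad (c_j \in A^*_G).
$$

A conjugate of $E$ that commutes with $T$ would lie in
$C_G(T) = T$. Thus $O^T$ is empty. By the localization theorem
\cite[Sec.~2.3]{Br97}, $[O]_T$ is a torsion element of the free
$A^*_T$-module $A^*_T(Z)$, so it is zero. Hence every $c_j$ vanishes
in $A^*_T$.

On the other hand, the restriction of $[O]_E$ to the $E$-fixed point
$\iota$ is the product of the weights of $E$ in the normal space to
$O$. That space is a quotient of
$\mathfrak{gl}(V)/\mathfrak{gl}(V)^E$, so none of these weights is
trivial. Their product is non-zero in the domain $A^*_E/p$, and hence
so is the image of some $c_j$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be the wonderful compactification of an arbitrary adjoint
symmetric space $G/K$.

\noindent
{\rm (i)} The kernel and cokernel of $r : A^*_G(X) \to R(X)$ are
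killed by $t(G,K)$. In particular, the kernel is the torsion subgroup,
and $r$ is an isomorphism once the torsion primes of $G/K$ are
inverted.

\noindent
{\rm (ii)} For a prime $p \neq \chr k$, the following are equivalent:

{\rm (a)} $r \otimes \bbZ_{(p)}$ is an isomorphism.

{\rm (b)} $A^*_G(X)$ has no $p$-torsion.

{\rm (c)} Every elementary abelian $p$-subgroup of $K$ lies in a torus
of $G$.

{\rm (d)} $p$ is not a torsion prime of $G/K$.

{\rm (e)} $p$ does not divide $t(G,K)$.
\end{theorem}

\begin{proof}
(i) Put $t := t(G,K)$. Let $T$ be a maximal torus of $B$, and
$q : X \times G/B \to X$ the projection. Restriction to
$X \times \{B\}$ identifies $A^*_G(X \times G/B)$ with $A^*_T(X)$, and
$q^*$ with the canonical map. By Proposition \ref{prop:match}, we have
to show that $t$ kills the kernel and cokernel of
$q^* : A^*_G(X) \to A^*_T(X)^W$.

The restriction
$$
A^N_G(X \times G/B) \to A^N_G(G/K \times G/B) = A^N_K(G/B)
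$$
is surjective. So there is $u \in A^N_G(X \times G/B)$ such that
$q_* u = t$ in $A^0_G(X) = \bbZ$. Then $q_*(u \, q^* a) = t a$ for all
$a \in A^*_G(X)$, which settles the kernel.

Let $b \in A^*_T(X)^W$, and let $\tilde b$ be the corresponding class
on $X \times G/B$. Its value at a $T$-fixed point $(x,wB)$ is
$w(b_{w^{-1}x}) = b_x$. So the image of $\tilde b$ in
$A^*_T(\{x\} \times G/B)$ is the constant $b_x$. It follows that
$q_*(u \tilde b)$ has value $t b_x$ at every $x \in X^T$. Thus
$q^* q_*(u \tilde b) = t b$, which settles the cokernel. The remaining
assertions follow from Lemma \ref{lem:index}, as $R(X)$ is
torsion-free.

\smallskip

(ii) Proposition \ref{prop:nontoral} gives (c)$\Rightarrow$(d), Lemma
\ref{lem:index} gives (d)$\Rightarrow$(e), and (i) gives
(e)$\Rightarrow$(a)$\Rightarrow$(b). Suppose that (c) fails for a
subgroup $E \subseteq K$. Let $c \in A^*_G(X)$ be the pull-back of the
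class of Lemma \ref{lem:class}. Then $r(c) = 0$, so $c$ is a torsion
class. But $E$ fixes $o$, and restriction to $o$ sends $c$ to a
non-zero element of $A^*_E/p$. So the order of $c$ is divisible by
$p$, and (b) fails.
\end{proof}

By Examples \ref{ex:list} and \ref{ex:R}, the isomorphism of Brion and
Joshua holds over $\bbZ[1/t(\bG)]$ for the group $\bG$, over
$\bbZ[1/2]$ for $\PGL(2n)/\PSp(2n)$ and $\PSO(2n)/\SO(2n-1)$, and over
$\bbZ[1/6]$ for $E_6/F_4$. In characteristic zero, it holds over no
smaller subring of $\bbQ$.

\subsection{The torsion primes}

Restriction to the open orbit maps $A^*_G(X)$ onto $A^*_K$. So a
description that includes the torsion has to involve Chow rings of
classifying spaces. Note that $K_J \subseteq K_I$ whenever
$I \subseteq J$.

\begin{theorem}\label{thm:tors}
Let $\Lambda := \bbZ$ if $G/K = (\bG \times \bG)/\bG$, and
$\Lambda := \bbZ[1/2]$ otherwise. There is an isomorphism of graded
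rings
\begin{equation}\label{eqn:rees}
A^*_G(X)_\Lambda \cong \bigoplus_{m \in \bbN^\ell}
(A^*_{K_{\supp(m)}})_\Lambda \; \xi_1^{m_1} \cdots \xi_\ell^{m_\ell}
\end{equation}
sending $[X_i]_G$ to $\xi_i$. The product of $c \, \xi^m$ and
$c' \xi^{m'}$ is $cc' \xi^{m+m'}$, where $c$ and $c'$ are first
restricted to $K_{\supp(m+m')}$.
\end{theorem}

\begin{proof}
All Chow rings in this proof have coefficients in $\Lambda$. In the
group case, $\lambda_i = (\omega_i^\vee,-\omega_i^\vee)$ for the
fundamental co-weights $\omega_i^\vee$ of $\bG$; we put
$\mu_i := (\omega_i^\vee,0)$ and $d := 1$. Otherwise, we put
$\mu_i := \lambda_i$ and $d := 2$. Then $d$ is invertible in
$\Lambda$, and $\mu_i$ acts on $Y_0$ with weight $d$ on the $i$-th
coordinate and trivially on the others. For $i \in I$, it is a central
cocharacter of $M_I := K_I A_I$. This gives a homomorphism
$K_I \times \bbG_m^I \to M_I$, and hence a map
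$$
\varphi_I : A^*_G(O_I) = A^*_{M_I} \to
A^*_{K_I \times \bbG_m^I} = A^*_{K_I}[\xi_i : i \in I],
$$
where $\xi_i$ denotes $d$ times the $i$-th coordinate character. The
first equality uses (W3) and homotopy invariance.

We claim that $\varphi_I$ is bijective. The group $M_I$ acts on
$\Sigma_I$ through characters $\chi_i$, $i \in I$, with
$\varphi_I(\chi_i) = \xi_i$. The complement of the coordinate
hyperplanes is $M_I/K_I$. So the localization sequence gives
$A^*_{K_I} = A^*_{M_I}/\mathfrak{n}$, where $\mathfrak{n}$ is the
ideal generated by the $\chi_i$. We obtain maps
$$
A^*_{K_I}[\xi_i : i \in I] \to
\bigoplus_{n \geq 0} \mathfrak{n}^n/\mathfrak{n}^{n+1} \to
A^*_{K_I}[\xi_i : i \in I].
$$
The first one sends $\xi_i$ to $\chi_i$ and is surjective. The second
one is induced by $\varphi_I$, and the composite is the identity.
Hence both are bijective. The $\mathfrak{n}$-adic filtration is finite
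in each degree, so the claim follows.

For $a \in A^*_G(X)$, put $\rho_I(a) := \varphi_I(a \vert_{O_I})$. Let
$I \subseteq J$. The group $K_J \times \bbG_m^I$ acts trivially on the
affine space $\Sigma_J \cap X_I$, which contains $z_I$ and $z_J$. By
homotopy invariance,
\begin{equation}\label{eqn:comp}
\rho_J(a) \vert_{\xi_j = 0 \ (j \in J \setminus I)}
= \rho_I(a) \vert_{K_J}.
\end{equation}
These relations say that the coefficient of $\xi^m$ in $\rho_J(a)$ is
the restriction of its coefficient in $\rho_{\supp(m)}(a)$. So the
ring of all families of polynomials satisfying them is the right-hand
side of (\ref{eqn:rees}). It remains to show that $\rho = (\rho_I)$ is
a bijection onto this ring.

List the subsets $I$ by non-decreasing size. Every initial segment of
the list corresponds to an open subset of $X$, in which the last orbit
$O_I$ is closed. The top Chern class of its normal bundle is the
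non-zero divisor $\xi_I := \prod_{i \in I} \xi_i$. If a class on this
open subset vanishes on the complement of $O_I$, then it is the
push-forward of some $b \in A^*_G(O_I)$, and it restricts to $\xi_I b$
on $O_I$. By induction, $\rho$ is injective.

Finally, let $(c_J)$ be a family satisfying (\ref{eqn:comp}), with
first non-zero member $c_I$. Then $c_I$ vanishes when any $\xi_i$ is
set to zero, so $c_I = \xi_I \varphi_I(b)$ for some $b$. Extend $b$ to
$X_I$ and push it forward to $X$. The resulting class $a$ satisfies
$\rho_I(a) = c_I$, and $\rho_J(a) = 0$ unless $J \supseteq I$.
Subtracting $\rho(a)$ and continuing along the list proves
surjectivity.
\end{proof}

\begin{examples}\label{ex:two}
1) Formula (\ref{eqn:rees}) can fail over $\bbZ$. Let $X'$ be the
variety of complete conics, with $G' = \PGL(3)$ and $K' = \SO(3)$. The
ring $A^*_{G'}(X')$ is torsion-free by Theorem \ref{thm:main}, whereas
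$A^*_{K'}$ has $2$-torsion by Lemma \ref{lem:class}.

\smallskip

\noindent
2) An integral class may vanish on every orbit without being zero.
Keep $X'$ as above, and let $T$ be a split maximal torus of $G'$. The
Weyl group $W$ acts faithfully on $\cX(T)/2$. By linear independence
of automorphisms, there is $b \in A^*_T$ such that $\sum_w w(b)$ is
not divisible by $2$. View $b$ as an equivariant class on the closed
orbit, which is the flag variety, and let $a \in A^*_{G'}(X')$ be its
push-forward. Then $a$ restricts to $\gamma_1 \gamma_2 b \in 4A^*_T$
on the closed orbit, and to zero on the other orbits. Also,
$\int_{Y_T} a = \sum_w w(b)$.

Let $X'' = \bbP^2$ be the compactification of $\PGL(2)/\PO(2)$. Take
$E$ and $c$ for $X''$ as in the proof of Theorem \ref{thm:main}(ii);
then $2c = 0$, since $t(\PGL(2)) = 2$. So the class $a \times c$
vanishes on every orbit of $X' \times X''$. Yet its
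$(T \times E)$-equivariant integral over $Y_T \times \{o\}$ is
$\sum_w w(b) \cdot c \vert_E$, which is non-zero in the domain
$A^*_{T \times E}/2$.
\end{examples}

\section{Equivariant Chern classes}

\subsection{The logarithmic tangent bundle}

Let $\cT_X$ be the tangent sheaf, and $\cS_X$ the subsheaf of vector
fields tangent to the boundary. By \cite[Sec.~2.3]{BB96}, the action
gives a surjection $\cO_X \otimes \fg \to \cS_X$, and $\cT_X/\cS_X$ is
the direct sum of the sheaves $\cO_X(X_i) \vert_{X_i}$. So the total
equivariant Chern classes satisfy
$$
c^G(\cT_X) = c^G(\cS_X) \prod_{i=1}^{\ell} (1 + [X_i]_G).
$$

Let $T$ be a $\theta$-stable maximal torus, and let $\ft$, $\fk$ be
the Lie algebras of $T$, $K$. For a root $\alpha$, denote by
$D_\alpha$ the divisor of poles on $Y_T$ of the rational function
$s \cdot o \mapsto \alpha(s)/\alpha(\theta(s))$, $s \in T$. Choose a
set $\Psi_T$ of representatives, modulo $\theta$, of the roots
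$\alpha$ such that $\fg_\alpha \not\subseteq \fk$.

\begin{proposition}
The $T$-linearized sheaf $\cS_X \vert_{Y_T}$ is the direct sum of
$\cO_{Y_T} \otimes \ft/(\ft \cap \fk)$ and of invertible sheaves
$\cL_\alpha$, $\alpha \in \Psi_T$, with
$c_1^T(\cL_\alpha) = \alpha + [D_\alpha]_T$. Thus $r(c^G(\cS_X))$ is
the matching family whose member at $T$ is
$$
\prod_{\alpha \in \Psi_T} (1 + \alpha + [D_\alpha]_T).
$$
\end{proposition}

\begin{proof}
Decompose $\fg$ into $\ft$ and the spaces
$\fg_\alpha + \fg_{\theta(\alpha)}$. The corresponding projectors
commute with $T$ and $\theta$. The kernel of
$\cO_{Y_T} \otimes \fg \to \cS_X \vert_{Y_T}$ is a sub-bundle with
fiber $\operatorname{Ad}(s)\fk$ at $s \cdot o$. It is stable under the
projectors over a dense subset, and hence everywhere. So
$\cS_X \vert_{Y_T}$ splits accordingly, and the ranks of the summands
are read off at $o$. On $\ft$, the kernel is the constant subspace
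$\ft \cap \fk$.

If $\theta(\alpha) = \alpha \in \Psi_T$, then
$\cL_\alpha = \cO_{Y_T} \otimes \fg_\alpha$ and $D_\alpha = 0$.
Otherwise, let $v$ span $\fg_\alpha$. The sections of $\cL_\alpha$
defined by $v$ and $\theta(v)$ have no common zero, and their ratio at
$s \cdot o$ is $-\alpha(\theta(s))/\alpha(s)$. So the first section,
of weight $\alpha$, has divisor $D_\alpha$.
\end{proof}

\begin{thebibliography}{BDP90}

\bibitem[BC]{BC} S.~Banerjee and M.~B.~Can,
\emph{Equivariant $K$-theory of smooth projective spherical
varieties}, arXiv:1603.04926.

\bibitem[BB96]{BB96} F.~Bien and M.~Brion,
\emph{Automorphisms and local rigidity of regular varieties},
Compositio Math. \textbf{104} (1996).

\bibitem[BDP90]{BDP90} E.~Bifet, C.~De Concini and C.~Procesi,
\emph{Cohomology of regular embeddings}, Adv. Math. \textbf{82} (1990).

\bibitem[Bo61]{Bo61} A.~Borel,
\emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts
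connexes}, T\^ohoku Math. J. \textbf{13} (1961).

\bibitem[Br97]{Br97} M.~Brion,
\emph{Equivariant Chow groups for torus actions},
Transform. Groups \textbf{2} (1997).

\bibitem[Br98]{Br98} M.~Brion,
\emph{The behaviour at infinity of the Bruhat decomposition},
Comment. Math. Helv. \textbf{73} (1998).

\bibitem[BJ08]{BJ08} M.~Brion and R.~Joshua,
\emph{Equivariant Chow ring and Chern classes of wonderful symmetric
varieties of minimal rank}, Transform. Groups \textbf{13} (2008);
arXiv:0705.1035.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad,
\emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[DP83]{DP83} C.~De Concini and C.~Procesi,
\emph{Complete symmetric varieties}, in: Lecture Notes in Math.
\textbf{996}, Springer, 1983.

\bibitem[DS99]{DS99} C.~De Concini and T.~A.~Springer,
\emph{Compactification of symmetric varieties},
Transform. Groups \textbf{4} (1999).

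\bibitem[De73]{De73} M.~Demazure,
\emph{Invariants sym\'etriques entiers des groupes de Weyl et
torsion}, Invent. Math. \textbf{21} (1973).

\bibitem[EG98a]{EG98a} D.~Edidin and W.~Graham,
\emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998).

\bibitem[EG98b]{EG98b} D.~Edidin and W.~Graham,
\emph{Localization in equivariant intersection theory and the Bott
residue formula}, Amer. J. Math. \textbf{120} (1998).

\bibitem[Gr58]{Gr58} A.~Grothendieck,
\emph{Torsion homologique et sections rationnelles},
S\'eminaire Chevalley, 1958, exp.~5.

\bibitem[He]{He} D.~Hemminger,
\emph{Lannes's $T$-functor and equivariant Chow rings},
arXiv:1911.03033.

\bibitem[HS08]{HS08} T.~Holm and R.~Sjamaar,
\emph{Torsion and abelianization in equivariant cohomology},
Transform. Groups \textbf{13} (2008); arXiv:math/0607069.

\bibitem[Ju]{Ju} H.~July,
\emph{Equivariant cobordism of smooth projective spherical varieties},
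arXiv:2108.13899.

\bibitem[KK]{KK} V.~Kiritchenko and A.~Krishna,
\emph{Equivariant cobordism of flag varieties and of symmetric
varieties}, arXiv:1104.1089.

\bibitem[LP90]{LP90} P.~Littelmann and C.~Procesi,
\emph{Equivariant cohomology of wonderful compactifications},
in: Progr. Math. \textbf{92}, Birkh\"auser, 1990.

\bibitem[Qu71]{Qu71} D.~Quillen,
\emph{The spectrum of an equivariant cohomology ring I, II},
Ann. of Math. \textbf{94} (1971).

\bibitem[Ri82]{Ri82} R.~W.~Richardson,
\emph{Orbits, invariants, and representations associated to
involutions of reductive groups}, Invent. Math. \textbf{66} (1982).

\bibitem[Sp87]{Sp87} T.~A.~Springer,
\emph{The classification of involutions of simple algebraic groups},
J. Fac. Sci. Univ. Tokyo \textbf{34} (1987).

\bibitem[St68]{St68} R.~Steinberg,
\emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. \textbf{80} (1968).

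\bibitem[St75]{St75} R.~Steinberg,
\emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975).

\bibitem[Str06]{Str06} E.~Strickland,
\emph{Equivariant cohomology of the wonderful group compactification},
J. Algebra \textbf{306} (2006).

\bibitem[Str12]{Str12} E.~Strickland,
\emph{The Reisner--Stanley system and equivariant cohomology for a
class of wonderful varieties}, J. Algebra (2012).

\bibitem[To05]{To05} B.~Totaro,
\emph{The torsion index of the spin groups},
Duke Math. J. \textbf{129} (2005).

\bibitem[Um]{Um} V.~Uma,
\emph{Equivariant Grothendieck ring of a complete symmetric variety of
minimal rank}, arXiv:2208.06635.

\end{thebibliography}

\end{document}
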